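\documentclass{amsart}

\usepackage{amssymb, amscd, amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Sit}[Prop]{Situation}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\SmGp}{\mathrm{SmGp}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
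\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sheafhom}{\mathbf{Hom}}

\title[Duality for N\'eron models by specialization]
{Duality for N\'eron models of 1-motives by specialization to local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's existence and duality theorems for N\'eron models of $1$-motives. The duality contains Grothendieck's conjecture on component groups for perfect residue fields, which we reprove along the way. The main step shows that N\'eron component groups are preserved by suitable specializations to local fields with finite residue fields. The only arithmetic duality theorems needed are then the classical ones for tori and abelian varieties over such fields.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

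\subsection{Aim of the paper}

Let $X$ be an irreducible Dedekind scheme and $j \colon U \into X$ the inclusion of a dense open subscheme or of the generic point. A $1$-motive over $U$ is a complex $M = [Y \to G]$ in degrees $-1, 0$, where $Y$ is a lattice and $G$ is an extension of an abelian scheme $A$ by a torus $T$ (\cite[\S 10]{Del74}). Suzuki \cite{Suz19} attached to $M$ a N\'eron model over $X$ and proved a duality theorem for it.

For $M = A$, this duality is the perfectness of Grothendieck's pairing on component groups, conjectured in \cite[IX, 1.3]{Gro72}. Perfectness was proved by B\'egueri \cite{Beg80} in mixed characteristic with perfect residue field, by McCallum \cite{McC86} for finite residue fields, by Werner \cite{Wer97} for semistable reduction, by Bertapelle \cite{Ber01} away from the residual characteristic, and by Suzuki \cite{Suz20} for all perfect residue fields. It can fail for imperfect ones \cite{BB00}.

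The duality theorem of \cite{Suz19} has three main cases, proved there by three methods. The semistable case is reduced to Werner's theorem. The part prime to the residual characteristics uses $l$-adic realizations and Verdier duality. The case of perfect residue fields uses a duality on the ind-rational pro-\'etale site \cite[Thm.\ (9.1)]{Suz20}, whose formalism was later streamlined in \cite{Suz21}. That duality rests in turn on Werner's theorem and on \v{S}afarevi\v{c} duality \cite{Beg80}, \cite{Bes78}, \cite{Ber03}.

Our aim is to deduce all three cases from classical duality over local fields with \emph{finite} residue fields. We use none of the duality theorems in the two preceding paragraphs.

\subsection{Main results}

Write $X_{\sm}$ for the category of smooth $X$-schemes with the \'etale topology and $\SmGp/X$ for the category of separated smooth commutative group schemes over $X$. The category $D^{b}(\SmGp/X)$ is obtained from the bounded homotopy category of $\SmGp/X$ by inverting the morphisms that are quasi-isomorphisms on $X_{\sm}$. The two theorems below are the main theorems of \cite{Suz19}.

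\begin{MainThm} \label{main: existence}
There is a canonical additive functor $\cN$ from $1$-motives over $U$ to $D^{b}(\SmGp/X)$ with a functorial isomorphism $\cN(M) \cong \tau_{\le 0} R j_{\ast} M$ in $D^{b}(X_{\sm})$.
\end{MainThm}

Suppose now that $U$ is open, with reduced complement $i \colon Z \into X$. Let $\cG_{0}$ be the fiberwise identity component of $j_{\ast} G$ and put $\cN_{0}(M) = [j_{!} Y \to \cG_{0}]$. The \emph{component complex} $\cP(M) \in D^{b}(Z_{\et})$ fits in a distinguished triangle
\begin{equation} \label{eq: triangle}
	\cN_{0}(M) \to \cN(M) \to i_{\ast} \cP(M).
\end{equation}
The Poincar\'e biextension of $M$ and its dual $M^{\vee}$ gives rise to morphisms
\begin{align*}
	\zeta_{M} &\colon \cN(M^{\vee}) \to \tau_{\le 0} R\sheafhom_{X_{\sm}}(\cN_{0}(M), \Gm[1]), \\
	\zeta_{0M} &\colon \cN_{0}(M^{\vee}) \to \tau_{\le 0} R\sheafhom_{X_{\sm}}(\cN(M), \Gm[1]), \\
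	\eta_{M} &\colon \cP(M^{\vee}) \to \cP(M)^{\LD}[1],
\end{align*}
where $P^{\LD} = R\sheafhom(P, \Z)$, computed indifferently on $Z_{\et}$ or $Z_{\sm}$. All of these are constructed below.

\begin{MainThm} \label{main: duality} \leavevmode
\begin{enumerate}
	\item \label{it: zeta} The morphism $\zeta_{M}$ is always invertible.
	\item \label{it: equiv} The following are equivalent: $\eta_{M}$ is invertible; $\eta_{M^{\vee}}$ is invertible; both $\zeta_{0M}$ and $\zeta_{0M^{\vee}}$ are invertible.
	\item \label{it: ss} If $M$ is semistable, that is, if $Y$ and $T$ are unramified and $A$ has semistable reduction along $Z$, then $\eta_{M}$ is invertible.
	\item \label{it: prime} If $n$ is the product of the characteristic exponents of the residue fields of $Z$, then $\eta_{M} \otimes \Z[1/n]$ is invertible.
	\item \label{it: perfect} If all residue fields of $Z$ are perfect, then $\eta_{M}$ is invertible.
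\end{enumerate}
\end{MainThm}

Parts \eqref{it: zeta} and \eqref{it: equiv} are formal. We reduce the others to one assertion over a strictly henselian discrete valuation ring $R$: \emph{every extension of $\cP(M)$ by $\Z$ comes from an extension of $M$ by $\Gm$.} This follows quickly from local duality when $M$ is defined over a local field.

The new step is the reduction to that case, and it is easiest to see for an abelian variety $A$ with N\'eron model $\mathcal{A}$. Suppose that $R$ has algebraically closed residue field and uniformizer $\pi$. We embed $R$ in an ultraproduct $\bR$ of strictly henselized integer rings of local fields, in such a way that $\pi$ becomes a family of uniformizers. Let $\bK$ be the fraction field of $\bR$. A point of $A(\bK)$ extends to $\bR[1/\pi]$ by properness. Its reduction modulo $\fp = \bigcap_{m} \pi^{m} \bR$ is integral, because $\mathcal{A}$ remains a N\'eron model over the discrete valuation ring $\bR/\fp$. Hence $A(\bK) = \mathcal{A}(\bR)$. So almost all specializations of $\mathcal{A}$ are again N\'eron models, with the same component group. A version of this argument for $1$-motives proves \eqref{it: perfect}. We obtain \eqref{it: ss} and \eqref{it: prime} from \eqref{it: perfect} by making the residue field perfect.

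\subsection{Remarks and organization}

Besides basic \'etale cohomology, Deligne's dual $1$-motive and the theory of N\'eron models and smoothening in \cite{BLR90}, we use the local duality theorems of Tate--Nakayama and Tate--Milne. Raynaud's uniformization enters once, for \eqref{it: ss} with imperfect residue fields. These results are stated where they are used.

In \S\S \ref{sec: models}--\ref{sec: pairings} we prove Thm.\ \ref{main: existence} and Thm.\ \ref{main: duality} \eqref{it: zeta}, \eqref{it: equiv}, and we reduce the rest to the assertion about extensions. The constructions in these sections are Suzuki's, and the formal arguments are shortened versions of his. In \S \ref{sec: local} we treat local fields, combining the d\'evissage of Harari--Szamuely \cite{HS05} with McCallum's idea \cite{McC86} of restricting Tate's pairing to unramified classes. In \S \ref{sec: specialization} we carry out the specialization. Coarsening the valuation of an ultraproduct is a standard device in the model theory of valued fields originating with Ax--Kochen \cite{AK65}, and N\'eron models of tori over different local fields were compared, by another method, by Chai--Yu \cite{CY01}. We know of no earlier reduction of Grothendieck's conjecture to finite residue fields. Imperfect residue fields are treated in \S \ref{sec: imperfect}.

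\begin{Notation}
Group schemes are commutative. The constituents of $M^{\vee}$ are written $Y', G', A', T'$, so that $Y'$ and $Y$ are the character lattices of $T$ and $T'$. We abbreviate $R\sheafhom_{X_{\sm}}(C, C')$ to $[C, C']_{X}$. For an abelian group $B$, we put $B^{\ast} = \Hom(B, \Q/\Z)$, without any topology, and $B[1/n] = B \otimes \Z[1/n]$. A local field is a complete discrete valuation field with finite residue field. Signs that depend only on conventions are ignored. We often use that $H^{1}(W_{\et}, \Z) = 0$ for a regular scheme $W$.
\end{Notation}

\section{Construction of N\'eron models} \label{sec: models}

An extension of two objects of $\SmGp/X$, as sheaves on $X_{\sm}$, lies in $\SmGp/X$: it is a separated smooth group algebraic space by descent, and hence a scheme by \cite[Thm.\ (3.3.1)]{Ray70}. The same holds over $U$. For $G$ as above, $j_{\ast} G$ lies in $\SmGp/X$. It is the N\'eron lft-model of the generic fiber of $G$, with the non-identity components over $U$ removed (\cite[\S 10.1]{BLR90}).

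\begin{Def}
A group scheme $H$ over $U$ is \emph{admissible} if it is an extension $0 \to G \to H \to \Lambda \to 0$ of a lattice $\Lambda$ by an extension $G$ of an abelian scheme by a torus $T$.
\end{Def}

We use the letters $G, \Lambda, T$ and $\cG_{0} \subset j_{\ast} G$ in this sense whenever $H$ is admissible.

\begin{Prop} \label{prop: representable}
If $H$ is admissible, then $j_{\ast} H \in \SmGp/X$.
\end{Prop}

\begin{proof}
The lattice $\Lambda$ is a disjoint union of finite \'etale $U$-schemes. For $X'$ smooth over $X$, a morphism $X'_{U} \to \Lambda$ extends uniquely to a morphism from $X'$ to the disjoint union of the normalizations of $X$ in these schemes. The extension is flat, so its image lies in the locus \'etale over $X$. This locus therefore represents $j_{\ast} \Lambda$.

Every morphism $X' \to j_{\ast} \Lambda$ is smooth, so it covers an open subscheme of $j_{\ast} \Lambda$. Hence the image sheaf of $j_{\ast} H \to j_{\ast} \Lambda$ is an open subgroup scheme. The sheaf $j_{\ast} H$ is an extension of this subgroup by $j_{\ast} G$.
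\end{proof}

\begin{Def}
Let $Y \into Y_{1}$ be an injection whose cokernel is a lattice, where $Y_{1} \cong \Res_{V/U} \Z$ for a finite \'etale $U$-scheme $V$. Let $G_{1}$ be the pushout of $Y_{1} \leftarrow Y \to G$. We call $M_{1} = [Y_{1} \to G_{1}]$ a \emph{resolution} of $M$.
\end{Def}

Resolutions exist: take $Y \into \Res_{V/U}(Y_{V})$ for a finite \'etale covering $V$ that trivializes $Y$. Since $G_{1}/G = Y_{1}/Y$, the terms of $M_{1}$ are admissible and $M \to M_{1}$ is a quasi-isomorphism.

\begin{proof}[Proof of Thm.\ \ref{main: existence}]
Put $\cN(M) = j_{\ast} M_{1}$, a complex in $\SmGp/X$ by Prop.\ \ref{prop: representable}. For $X'$ smooth over $X$, we have $H^{1}(X'_{U}, Y_{1}) = H^{1}(X' \times_{X} V, \Z) = 0$. Thus $R^{1} j_{\ast} Y_{1} = 0$, which gives $j_{\ast} M_{1} \isomto \tau_{\le 0} R j_{\ast} M$.

Let $f \colon M \to \tilde{M}$ be a morphism and let $M_{1}, \tilde{M}_{1}$ be resolutions. The pushout of $Y_{1} \leftarrow Y \to \tilde{Y}_{1}$ is a lattice, and so is its quotient by $\tilde{Y}$. Embedding the pushout in a Weil restriction as above, we obtain a resolution $\tilde{M}_{2}$ and morphisms $M_{1} \to \tilde{M}_{2} \leftarrow \tilde{M}_{1}$ extending $f$ and the identity. After applying $j_{\ast}$, the second arrow is a quasi-isomorphism. This defines $\cN(f)$.

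Two morphisms $M_{1} \to \tilde{M}_{2}$ extending $f$ are homotopic. Indeed, their difference in degree $-1$ factors through $Y_{1}/Y$, and $G_{1} \to Y_{1}/Y \to \tilde{Y}_{2}$ is a homotopy. Since any two resolutions map to a third, it follows that $\cN(f)$ is independent of the choices and respects sums and composites. Taking $f = \mathrm{id}$ shows that $\cN(M)$ is canonically independent of $M_{1}$.
\end{proof}

\section{Component groups and component complexes} \label{sec: components}

From now on $U$ is open in $X$. Much of our work takes place in the following setting.

\begin{Sit} \label{sit: local}
$R$ is a strictly henselian discrete valuation ring with fraction field $K$, residue field $k$, uniformizer $\pi$ and normalized valuation $v$. We take $X = \Spec R$ and $U = \Spec K$.
\end{Sit}

In this situation, for an admissible $H$, put
\[
	H(K)_{0} = \cG_{0}(R), \qquad \Phi(H) = H(K)/H(K)_{0}.
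\]
By Hensel's lemma, $\Phi(H)$ is the component group of the special fiber of $j_{\ast} H$. It is functorial in $H$ and for local extensions of $R$. The group $H(K)_{0}$ is divisible by every integer invertible in $k$, since multiplication by such an integer is \'etale and surjective on $\cG_{0}$. For a split torus, $v$ identifies $\Phi$ with the group of cocharacters.

A local extension $R \to R'$ of arbitrary discrete valuation rings is said to have \emph{index one} if it preserves uniformizers and its residue extension is separable. We recall three properties of such extensions.
\begin{itemize}
	\item[(N1)] If $W$ is an $R$-scheme of finite type with smooth generic fiber, then every $R$-morphism $\Spec R' \to W$ factors through a smooth $R$-scheme (\cite[3.6/4]{BLR90}).
	\item[(N2)] If the extension of fraction fields is separable, then $R'$ is a filtered direct limit of smooth $R$-algebras (N\'eron desingularization; \cite[\S 3.6]{BLR90}, \cite[Tag 0BJ1]{Sta}).
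	\item[(N3)] N\'eron lft-models of semi-abelian varieties commute with the base change $R \to R'$ (\cite[10.1/3]{BLR90}).
\end{itemize}
The next statements are well known for semi-abelian varieties (cf.\ \cite{BX96}).

\begin{Prop} \label{prop: Phi}
In Situation \ref{sit: local}, let $H$ be admissible.
\begin{enumerate}
	\item \label{it: exact} If $S \subset H$ is a split torus, then $0 \to \Phi(S) \to \Phi(H) \to \Phi(H/S) \to 0$ is exact.
	\item \label{it: rank} The group $\Phi(H)$ is finitely generated of rank $\dim S + \rk \Lambda(K)$, where $S$ is the maximal split subtorus of $T$. Its image in $\Lambda(K)$ has finite index.
	\item \label{it: index one} If $R \to R'$ has index one and $R'$ is strictly henselian with fraction field $K'$, then $\Phi(H) \isomto \Phi(H_{K'})$.
\end{enumerate}
\end{Prop}

\begin{proof}
\eqref{it: exact} We have $R^{1} j_{\ast} \Gm = 0$, because a line bundle on an open subscheme of a regular scheme extends. So $j_{\ast} H$ is a $j_{\ast} S$-torsor over $j_{\ast}(H/S)$, and the special fibers form a short exact sequence. This gives exactness except at $\Phi(S)$. The kernel there is finite, as the identity component of $(j_{\ast} H)_{k}$ is of finite type. It is zero since $\Phi(S)$ is torsion-free.

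\eqref{it: rank} The torus $T/S$ is anisotropic, also over the completion of $K$. Hence the N\'eron model of $G/S$ is of finite type (\cite[10.2/1]{BLR90}) and $\Phi(G/S)$ is finite. The group $\Phi(H)/\Phi(G)$ is the kernel of the map from $\Lambda(K)$ to the torsion group $H^{1}(K, G)$. Now apply \eqref{it: exact} to $G$.

\eqref{it: index one} A point of $H(K')$ is an $R'$-point of some finite type $R$-model of an affine open subscheme of $H$. By (N1) and the N\'eron mapping property, it lies in $(j_{\ast} H)(R')$. By (N3), $H(K')_{0} = \cG_{0}(R')$. So $\Phi(H_{K'})$ is the component group of the special fiber of $(j_{\ast} H)_{R'}$, which is $\Phi(H)$.
\end{proof}

For general $X$ and a resolution $M_{1}$, define
\[
	\cP(M) = \bigl[ \pi_{0}((j_{\ast} Y_{1})_{Z}) \to \pi_{0}((j_{\ast} G_{1})_{Z}) \bigr].
\]
The morphism $j_{\ast} M_{1} \to i_{\ast} \cP(M)$ is termwise surjective. Its kernel contains $\cN_{0}(M)$, with acyclic quotient $[j_{!}(Y_{1}/Y) \to j_{!}(G_{1}/G)]$. This gives the triangle \eqref{eq: triangle}, and shows that a morphism of resolutions induces a quasi-isomorphism on $\cP(M)$.

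Since $j_{\ast}$ commutes with \'etale localization, the stalk of $\cP(M)$ at a geometric point of $Z$ is the component complex over the strict local ring. In Situation \ref{sit: local}, we regard $\cP(M) = [\Phi(Y_{1}) \to \Phi(G_{1})]$ as a complex of finitely generated abelian groups. Its term of degree $-1$ is free, so $\cP(M)^{\LD}[1]$ is also concentrated in degrees $-1, 0$. We have $M_{1}(K) \cong \tau_{\le 0} R\Gamma(K, M)$ and an exact sequence of complexes
\begin{equation} \label{eq: points}
	0 \to G(K)_{0} \to M_{1}(K) \to \cP(M) \to 0.
\end{equation}

\section{Duality pairings and extensions by $\Gm$} \label{sec: pairings}

The Poincar\'e biextension is a pairing $M^{\vee} \otimes^{L} M \to \Gm[1]$, symmetric in $M$ and $M^{\vee}$. It induces an isomorphism
\begin{equation} \label{eq: Deligne}
	M^{\vee} \isomto \tau_{\le 0} [M, \Gm[1]]_{U}
\end{equation}
(\cite[\S 10.2]{Del74}, \cite[Thm.\ 1.11]{Jos13}). Concretely, classes in $H^{-1}$ of $M^{\vee}$ are homomorphisms $M \to \Gm$, and classes $x$ in $H^{0}$ are extensions
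\begin{equation} \label{eq: extension}
	0 \to \Gm \to M_{x} \to M \to 0, \qquad M_{x} = [Y \to G_{x}].
\end{equation}
The references use the fppf topology. The smooth site gives the same groups, since $G_{x}$ and the terms of $M^{\vee}$ are smooth schemes.

Put $\cG_{m} = j_{\ast} \Gm$, so that $0 \to \Gm \to \cG_{m} \to i_{\ast} \Z \to 0$ is exact. As $R^{1} j_{\ast} \Gm = 0$, we have $\cG_{m}[1] = \tau_{\le 0}(R j_{\ast} \Gm[1])$. Hence the cup product factors uniquely through a pairing
\[
	c \colon \cN(M^{\vee}) \otimes^{L} \cN(M) \to \cG_{m}[1].
\]

\begin{Prop} \label{prop: formal} \leavevmode
\begin{enumerate}
	\item \label{it: adjunction} For $C = \cN(M)$ or $\cN_{0}(M)$, the pairing $c$ induces an isomorphism $\cN(M^{\vee}) \isomto \tau_{\le 0} [C, \cG_{m}[1]]_{X}$.
	\item \label{it: vanishing} The complex $[\cN_{0}(M), i_{\ast} \Z[1]]_{X}$ is concentrated in degrees $\ge 1$.
	\item \label{it: LD} We have $i_{\ast}(\cP(M)^{\LD}) \isomto [i_{\ast} \cP(M), i_{\ast} \Z]_{X}$.
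\end{enumerate}
\end{Prop}

\begin{proof}
\eqref{it: adjunction} The complex $C$ lies in degrees $\le 0$ and restricts to $M$. Therefore
\[
	\tau_{\le 0} [C, \cG_{m}[1]]_{X}
	= \tau_{\le 0} [C, R j_{\ast} \Gm[1]]_{X}
	= \tau_{\le 0} R j_{\ast} [M, \Gm[1]]_{U},
\]
which is $\cN(M^{\vee})$ by \eqref{eq: Deligne}.

\eqref{it: vanishing} By adjunction, $[j_{!} Y, i_{\ast} \Z]_{X} = 0$. It remains to show that $\Hom$ and $\Ext^{1}$ from $\cG_{0}$ to $i_{\ast} \Z$ vanish over every smooth $X$-scheme $X'$. The first vanishes because $\cG_{0}$ has connected fibers. An extension has a section $s$ as a sheaf of sets, because $H^{1}((\cG_{0} \times_{X} X')_{Z}, \Z) = 0$. Normalize it by $s(0) = 0$. Then $s(a + b) - s(a) - s(b)$ is a locally constant function on $(\cG_{0} \times_{X} \cG_{0} \times_{X} X')_{Z}$ that vanishes along the zero section. So it is zero, and $s$ is a splitting.

\eqref{it: LD} Working \'etale locally, we may replace $\cP(M)$ by $\Z$. Then use the sequence $0 \to j_{!} \Z \to \Z \to i_{\ast} \Z \to 0$ and $[j_{!} \Z, i_{\ast} \Z]_{X} = 0$.
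\end{proof}

By \eqref{it: vanishing}, for every $C$ in degrees $\le 0$, we have
\begin{equation} \label{eq: no maps}
	\Hom(C \otimes^{L} \cN_{0}(M), i_{\ast} \Z[m]) = 0 \quad \text{for } m \le 1,
\end{equation}
and likewise for $M^{\vee}$. Hence the restrictions of $c$ to $\cN(M^{\vee}) \otimes^{L} \cN_{0}(M)$ and to $\cN_{0}(M^{\vee}) \otimes^{L} \cN(M)$ lift uniquely to $\Gm[1]$. These lifts define $\zeta_{M}$ and $\zeta_{0M}$. Applying \eqref{eq: no maps} to one factor at a time, we also see that the composite of $c$ with $\cG_{m}[1] \to i_{\ast} \Z[1]$ descends uniquely to
\[
	i_{\ast} \cP(M^{\vee}) \otimes^{L} i_{\ast} \cP(M) \to i_{\ast} \Z[1].
\]
By \eqref{it: LD} and the full faithfulness of $i_{\ast} \colon D^{b}(Z_{\et}) \to D^{b}(X_{\sm})$, this defines $\eta_{M}$. By uniqueness, these are the morphisms of \cite[\S 4]{Suz19}, and $\eta_{M^{\vee}}$ is the transpose of $\eta_{M}$. Writing $C_{M}$ for a cone of $\eta_{M}$, we thus have
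\begin{equation} \label{eq: cones}
	C_{M^{\vee}} \cong C_{M}^{\LD}[2].
\end{equation}

\begin{proof}[Proof of Thm.\ \ref{main: duality} \eqref{it: zeta} and \eqref{it: equiv}]
Prop.\ \ref{prop: formal} gives
\[
	\tau_{\le 0} [\cN_{0}(M), \Gm[1]]_{X} \isomto \tau_{\le 0} [\cN_{0}(M), \cG_{m}[1]]_{X} \cong \cN(M^{\vee}),
\]
so $\zeta_{M}$ is invertible. By \eqref{eq: cones}, $\eta_{M}$ is invertible if and only if $\eta_{M^{\vee}}$ is.

The morphisms $\zeta_{0M}$ and $c$ give the left square of a morphism of distinguished triangles
\[
\begin{CD}
	\cN_{0}(M^{\vee}) @>>> \cN(M^{\vee}) @>>> i_{\ast} \cP(M^{\vee}) \\
	@VVV @VVV @VVV \\
	{[\cN(M), \Gm[1]]_{X}} @>>> {[\cN(M), \cG_{m}[1]]_{X}} @>>> {[\cN(M), i_{\ast} \Z[1]]_{X}}.
\end{CD}
\]
Consider cohomology in degrees $\le 0$. By Prop.\ \ref{prop: formal} and \eqref{eq: no maps}, the middle arrow induces isomorphisms there, and the right arrow induces the same maps as $i_{\ast} \eta_{M}$. If $\eta_{M}$ is invertible, the five lemma shows that $\zeta_{0M}$ is invertible, and by symmetry so is $\zeta_{0M^{\vee}}$.

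Conversely, suppose that $\zeta_{0M}$ is invertible. Then $H^{-1} \eta_{M}$ is bijective and $H^{0} \eta_{M}$ is injective, so $C_{M}$ is concentrated in degree $0$. By \eqref{eq: cones}, $C_{M^{\vee}}$ is concentrated in degrees $-2, -1$. If $\zeta_{0M^{\vee}}$ is invertible too, then $C_{M^{\vee}}$ is also concentrated in degree $0$, and hence vanishes.
\end{proof}

Now consider Situation \ref{sit: local}. For $x \in H^{0}(K, M^{\vee})$, resolve the $1$-motives $M_{x}$ and $M$ using the same $Y_{1}$. Hilbert's Theorem 90 and Prop.\ \ref{prop: Phi} \eqref{it: exact} give a commutative diagram of complexes with exact rows
\begin{equation} \label{eq: theta}
\begin{CD}
	0 @>>> K^{\times} @>>> M_{x,1}(K) @>>> M_{1}(K) @>>> 0 \\
	@. @VV v V @VVV @VVV @. \\
	0 @>>> \Z @>>> \cP(M_{x}) @>>> \cP(M) @>>> 0.
\end{CD}
\end{equation}
Sending $x$ to the class of the lower row defines a map
\[
	\theta_{M} \colon H^{0}(K, M^{\vee}) \to \Ext^{1}(\cP(M), \Z).
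\]

\begin{Prop} \label{prop: criterion}
Let $X$ be general, let $K$ be the fraction field of its strict local ring at a geometric point $z$ of $Z$, and let $n \ge 1$.
\begin{enumerate}
	\item \label{it: stalk} The map $\theta_{M_{K}}$ is the surjection $H^{0}(K, M^{\vee}) \to H^{0} \cP(M^{\vee})_{z}$ followed by $(H^{0} \eta_{M})_{z}$. In particular, it is a homomorphism.
	\item \label{it: surjective} If $\theta_{M_{K}}$ and $\theta_{M^{\vee}_{K}}$ are surjective after inverting $n$, then $(\eta_{M})_{z} \otimes \Z[1/n]$ is invertible.
\end{enumerate}
\end{Prop}

\begin{proof}
\eqref{it: stalk} After replacing $X$ by an \'etale neighborhood of $z$, a given $x$ comes from $H^{0}(X, \cN(M^{\vee}))$. Pairing with $x$ under $c$ is a morphism $\cN(M) \to \cG_{m}[1]$. Another such morphism is the class of the exact sequence $0 \to \cG_{m} \to j_{\ast} M_{x,1} \to j_{\ast} M_{1} \to 0$. The two agree on $U$, so they are equal by the proof of Prop.\ \ref{prop: formal} \eqref{it: adjunction}. This exact sequence maps to $0 \to i_{\ast} \Z \to i_{\ast} \cP(M_{x}) \to i_{\ast} \cP(M) \to 0$. Descent to $i_{\ast} \cP(M)$ is unique by \eqref{eq: no maps}, so the class of the latter sequence is $\eta_{M}(x)$.

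\eqref{it: surjective} Take stalks at $z$ and invert $n$ throughout. The cone $C_{M}$ lies in degrees $-2, -1, 0$, and $H^{0} C_{M} = H^{0} C_{M^{\vee}} = 0$ by \eqref{it: stalk}. By \eqref{eq: cones}, the second vanishing means that $H^{-2} C_{M}$ is torsion and $H^{-1} C_{M}$ is free. As $H^{-2} C_{M}$ embeds in the free module $H^{-1} \cP(M^{\vee})$, it is zero. So it suffices to show that $C_{M}$ has Euler characteristic zero. By Prop.\ \ref{prop: Phi} \eqref{it: rank},
\[
	\chi(\cP(M)) = \rk Y'(K) + \rk (Y_{1}/Y)(K) - \rk Y_{1}(K) = \rk Y'(K) - \rk Y(K).
\]
Hence $\chi(C_{M}) = -\chi(\cP(M)) - \chi(\cP(M^{\vee})) = 0$.
\end{proof}

It remains to prove, in Situation \ref{sit: local}, that $\theta_{M}$ is surjective if $k$ is algebraically closed or $M$ is semistable, and that it is always surjective after inverting the characteristic exponent of $k$. Note that the dual of a semistable $1$-motive is semistable.

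\section{Unramified cohomology and perfectness over local fields} \label{sec: local}

Let $F$ be a local field and $M$ a $1$-motive over $F$. We use two classical theorems on cup products with values in $H^{2}(F, \Gm) = \Q/\Z$. Both hold in every characteristic.
\begin{itemize}
	\item (Tate--Nakayama; \cite[I, Cor.\ 2.3 and 2.4]{Mil06}.) For a torus $T$ with character lattice $Y'$, the finite groups $H^{1}(F, T)$ and $H^{1}(F, Y')$ are dual, and $H^{2}(F, Y') \to T(F)^{\ast}$ is injective.
	\item (Tate, Milne; \cite[I, Cor.\ 3.4; III, Thm.\ 7.8]{Mil06}.) For dual abelian varieties $A$ and $A'$, the profinite group $A'(F)$ and the discrete torsion group $H^{1}(F, A)$ are Pontryagin dual.
\end{itemize}
The next statement is a part of \cite[Thm.\ 2.3]{HS05} whose d\'evissage needs no completions.

\begin{Prop} \label{prop: Tate}
The map $H^{1}(F, M) \to H^{0}(F, M^{\vee})^{\ast}$ is injective.
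\end{Prop}

\begin{proof}
The triangles $T \to G \to A$ and $G \to M \to Y[1]$ are dual to $A' \to G^{\vee} \to Y'[1]$ and $T' \to M^{\vee} \to G^{\vee}$, where $G^{\vee} = [Y' \to A']$. Omitting $F$ from the notation, we get commutative diagrams with exact rows
\begin{gather*}
\begin{CD}
	H^{0}(A) @>>> H^{1}(T) @>>> H^{1}(G) @>>> H^{1}(A) \\
	@VVV @VVV @VVV @VVV \\
	H^{1}(A')^{\ast} @>>> H^{1}(Y')^{\ast} @>>> H^{0}(G^{\vee})^{\ast} @>>> H^{0}(A')^{\ast},
\end{CD}
\\[1ex]
\begin{CD}
	H^{1}(Y) @>>> H^{1}(G) @>>> H^{1}(M) @>>> H^{2}(Y) \\
	@VVV @VVV @VVV @VVV \\
	H^{1}(T')^{\ast} @>>> H^{0}(G^{\vee})^{\ast} @>>> H^{0}(M^{\vee})^{\ast} @>>> H^{0}(T')^{\ast}.
\end{CD}
\end{gather*}
In the first diagram, the first vertical arrow is surjective and the second and fourth are injective. So the third is injective. The same reasoning now applies to the second diagram.
\end{proof}

\begin{Prop} \label{prop: local field}
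Let $K$ be the maximal unramified extension of $F$. Then $\theta_{M_{K}}$ is surjective.
\end{Prop}

\begin{proof}
Choose a resolution $M_{1}$ over $F$. Put $P = \cP(M_{K})$, $\theta = \theta_{M_{K}}$ and $\fg = \Gal(K/F) \cong \hat{\Z}$. After a finite unramified extension of $F$, we may assume that $\fg$ acts trivially on the terms of $P$. The pairing
\[
	\Ext^{1}(P, \Z) \times H^{1}(\fg, P) \to H^{2}(\fg, \Z) = \Q/\Z,
	\qquad (e, \bar{y}) \mapsto e_{\ast} \bar{y},
\]
identifies $H^{1}(\fg, P)$ with $\Ext^{1}(P, \Z)^{\ast}$. Indeed, $P$ is quasi-isomorphic to a sum of complexes $\Z[1]$, $\Z$ and $\Z/m\Z$. For these the claim follows from $H^{1}(\fg, \Z) = 0$ and $H^{2}(\fg, \Z) = \Q/\Z$. It is therefore enough to show that a class $\bar{y}$ orthogonal to the image of $\theta$ is zero.

Let $O$ be the integer ring of $F$, with residue field $\kappa$, and form $\cG_{0}$ over $O$. As $\cG_{0}$ is smooth, \cite[III, Rmk.\ 3.11]{Mil80} gives
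\[
	H^{2}(\fg, G(K)_{0}) = H^{2}(O, \cG_{0}) = H^{2}(\fg, \cG_{0}(\bar{\kappa})).
\]
This vanishes because $\cG_{0}(\bar{\kappa})$ is torsion and $\fg$ has cohomological dimension one. By \eqref{eq: points}, $\bar{y}$ lifts to some $y \in H^{1}(\fg, M_{1}(K))$. This group injects into $H^{1}(F, M)$, since $M_{1}(K) \cong \tau_{\le 0} R\Gamma(K, M)$.

Let $x \in H^{0}(F, M^{\vee})$. The diagram \eqref{eq: theta} is then $\fg$-equivariant. The action on its lower row is trivial, since it is given by a continuous homomorphism from $\fg$ to the torsion-free discrete group $\Hom(P^{0}, \Z)$. The cup product of $x$ and $y$ is the image of $y$ in $H^{2}(\fg, K^{\times})$ under the connecting map of the upper row. The invariant map on $H^{2}(\fg, K^{\times})$ is by definition induced by $v$. So the cup product has invariant $\theta(x)_{\ast} \bar{y} = 0$. Prop.\ \ref{prop: Tate} now gives $y = 0$, and hence $\bar{y} = 0$.
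\end{proof}

\section{Specialization and perfectness for perfect residue fields} \label{sec: specialization}

In this section we work in Situation \ref{sit: local} with $k$ \emph{algebraically closed}.

\begin{Prop} \label{prop: homomorphism}
Let $B \subset R$ be a finitely generated subring containing $\pi$. Then there is a homomorphism from $B$ to the integer ring of some local field that sends $\pi$ to a uniformizer.
\end{Prop}

\begin{proof}
We may assume that $R$ is complete. In equal characteristic, put $R_{0} = R = k[[\pi]]$ and $\varpi = \pi$. In mixed characteristic $(0, p)$, put $R_{0} = W(k)$ and $\varpi = p$. Let $D \subset R_{0}$ be the subring generated by $\varpi$, so $D$ is $\mathbb{F}_{p}[\pi]$, $\Z[\pi]$ or $\Z$. The extension $D_{(\varpi)} \to R_{0}$ has index one. It is separable on fraction fields; in characteristic $p$ this holds because $\pi$ is not a $p$-th power. By (N2), $R_{0}$ is a filtered direct limit of smooth $D$-algebras $C$.

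For each $C$, the ring $C/\varpi C$ is finitely generated and non-zero, so it has a finite quotient field $\kappa$. By smoothness, $C \to \kappa$ lifts to a $D$-algebra homomorphism from $C$ to $\kappa[[\pi]]$ or to $W(\kappa)$, respectively. In equal characteristic we are done, since the $D$-algebra map $B \to R_{0}$ factors through some $C$.

In mixed characteristic, $R = R_{0}[t]/(E)$, where $t$ corresponds to $\pi$ and $E = t^{e} + p \sum_{m < e} a_{m} t^{m}$ with $a_{0}$ a unit. For $C$ far enough in the system, the $a_{m}$ come from $C$, the element $a_{0}$ is a unit there, and $B \to R$ factors through $C[t]/(E)$ with $\pi \mapsto t$. The image of $E$ in $W(\kappa)[t]$ is Eisenstein, so $B \to W(\kappa)[t]/(E)$ is as required.
\end{proof}

Let $(B_{\alpha})$ be the family of all such subrings. For each $\alpha$, choose a local field $F_{\alpha}$ and a homomorphism as in the proposition. Let $K_{\alpha}$ be the maximal unramified extension of $F_{\alpha}$ and $R_{\alpha}$ its integer ring. Choose an ultrafilter on the index set that contains $\{\alpha \mid B_{\alpha} \supset B_{\beta}\}$ for every $\beta$. ``Almost all'' refers to this ultrafilter. Let $\bR \subset \bK$ be the ultraproducts of the $R_{\alpha} \subset K_{\alpha}$. The maps $B_{\alpha} \to R_{\alpha}$ define a homomorphism $R \to \bR$.

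The ring $\bR$ is a henselian valuation ring with fraction field $\bK$, maximal ideal $\pi \bR$ and algebraically closed residue field. Put
\[
	\fp = \bigcap_{m \ge 0} \pi^{m} \bR, \qquad \bO = \bR[1/\pi], \qquad R' = \bR/\fp, \qquad K' = \bO/\fp.
\]
Every element of $\bR \setminus \fp$ is a unit times a power of $\pi$. This has three consequences.
\begin{itemize}
	\item $\bO$ is a valuation ring of $\bK$ containing $K$, with maximal ideal $\fp$.
	\item $R'$ is a strictly henselian discrete valuation ring with uniformizer $\pi$ and fraction field $K'$.
	\item $\bR$ is the inverse image of $R'$ in $\bO$.
\end{itemize}
Since $k$ is perfect, $R \to R'$ has index one.

An object of finite presentation over $R$ or $K$ descends to some $B_{\beta}$ or $B_{\beta}[1/\pi]$. For almost all $\alpha$, it therefore has a specialization over $R_{\alpha}$ or $K_{\alpha}$, which we denote by a subscript $\alpha$. The same applies to morphisms, and two choices of descent agree for almost all $\alpha$. For a scheme $W$ of finite type over $R$, the set $W(\bR)$ is the ultraproduct of the sets $W_{\alpha}(R_{\alpha})$, as one sees on a finite affine cover. The analogous statement holds over $K$.

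Admissible groups can be specialized as well. Given $H$, fix a finite Galois extension $L/K$, with group $\Gamma$, that splits $T$ and $\Lambda$ and over which $H \cong G \times \Lambda$. Then $H$ is described by finitely presented data, namely $G$, the $\Gamma$-module $\Lambda(L)$ and a cocycle $\Gamma \to \Hom(\Lambda(L), G(L))$. The field $L$ is defined by an Eisenstein polynomial, which remains Eisenstein over $R'$ and over almost all $R_{\alpha}$. Thus $L \otimes_{K} K'$ and almost all $L_{\alpha}$ are fields. In particular, let $S$ be the maximal split subtorus of $T$. For almost all $\alpha$, we have $\Lambda_{\alpha}(K_{\alpha}) = \Lambda(K)$, and $S_{\alpha}$ is the maximal split subtorus of $T_{\alpha}$.

\begin{Prop} \label{prop: points}
For $H$ admissible over $K$, we have
\[
	H(\bK) = H(K) + \cG_{0}(\bR) + S(\bK).
\]
\end{Prop}

\begin{proof}
We first show that $H(\bK) = H(\bO) + S(\bK)$. The ring $\bO_{L} = \bO \otimes_{K} L$ is finite \'etale over $\bO$, hence normal. It is local because $L \otimes_{K} K'$ is a field. So $\bK_{L} = \bK \otimes_{K} L$ is a field, and $\bO_{L}$ is its unique valuation ring over $\bO$. The residue degree is $[L : K]$, so $\bO_{L}$ and $\bO$ have the same value group $\Delta$.

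Let $h \in H(\bK)$. It lies in the fiber $W$ of $H$ over a point of $\Lambda(\bK) = \Lambda(L)^{\Gamma} = \Lambda(K)$. The quotient $W/T$ is a torsor under an abelian variety, so the image of $h$ extends to a point of $(W/T)(\bO)$. Lift this point to $w \in W(\bO_{L})$; this is possible since torsors under a split torus over a local ring are trivial. Then $h - w \in T(\bK_{L})$, and $\sigma w - w \in T(\bO_{L})$ for all $\sigma \in \Gamma$. Hence the class of $h - w$ in
\[
	T(\bK_{L})/T(\bO_{L}) = X_{\ast}(T) \otimes \Delta
\]
is $\Gamma$-invariant, where $X_{\ast}$ denotes cocharacters over $L$. Since $\Delta$ is torsion-free with trivial action, the group of invariants is $X_{\ast}(T)^{\Gamma} \otimes \Delta = X_{\ast}(S) \otimes \Delta$. So this class is represented by some $s \in S(\bK)$, and $h - s \in W(\bO_{L})^{\Gamma} = W(\bO)$.

Now let $h \in H(\bO)$. By Prop.\ \ref{prop: Phi} \eqref{it: index one}, after subtracting a point of $H(K)$, we may assume that the image of $h$ in $H(K')$ lies in $\cG_{0}(R')$. This $R'$-point factors through an affine open subscheme $\Spec C \subset \cG_{0}$. As $\bO$ is local, $h$ is given by a homomorphism $C \to \bO$. Its reduction modulo $\fp$ has values in $R'$, so it has values in $\bR$. Thus $h \in \cG_{0}(\bR)$.
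\end{proof}

\begin{Prop} \label{prop: specialization}
Let $H$ be admissible over $K$. For almost all $\alpha$, there are isomorphisms $\Phi(H) \isomto \Phi(H_{\alpha})$ with the following property: for each $h \in H(K)$, the class of $h$ goes to the class of $h_{\alpha}$ for almost all $\alpha$.
\end{Prop}

\begin{proof}
Choose a finitely generated subgroup $\Sigma \subset H(K)$ that maps onto $\Phi(H)$ and contains $\mu(\pi)$ for all $\mu \in X_{\ast}(S)$. Specializing generators and relations gives homomorphisms $\Sigma \to H_{\alpha}(K_{\alpha})$, whose images we call $\Sigma_{\alpha}$. The specialization $\cG_{0,\alpha}$ of $\cG_{0}$ is a smooth separated model of $G_{\alpha}$ with connected fibers. Put $E_{\alpha} = \cG_{0,\alpha}(R_{\alpha})$. The inclusion $S \into G$ extends to a morphism from a split $R$-torus to $\cG_{0}$, so $S_{\alpha}(K_{\alpha}) \subset \Sigma_{\alpha} + E_{\alpha}$. These assertions, and those of the three steps below, are meant for almost all $\alpha$.

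\emph{Step 1: $H_{\alpha}(K_{\alpha}) = \Sigma_{\alpha} + E_{\alpha}$.}
Otherwise, for almost all $\alpha$, choose a point $u_{\alpha}$ outside the right-hand side. The image of $\Sigma$ in $\Lambda(K) = \Lambda_{\alpha}(K_{\alpha})$ has finite index. After translating by elements of $\Sigma_{\alpha}$, we may therefore assume that almost all $u_{\alpha}$ lie over the same element of $\Lambda(K)$. They then define a point of $H(\bK)$. Prop.\ \ref{prop: points} and the equality $H(K) = \Sigma + \cG_{0}(R)$ give $u_{\alpha} \in \Sigma_{\alpha} + E_{\alpha} + S_{\alpha}(K_{\alpha})$ for almost all $\alpha$, a contradiction.

\emph{Step 2: $E_{\alpha} = H_{\alpha}(K_{\alpha})_{0}$.}
The N\'eron mapping property gives a morphism $f$ from $\cG_{0,\alpha}$ to the identity component of the N\'eron model of $G_{\alpha}$. Its cokernel on $R_{\alpha}$-points is finitely generated by Step 1 and divisible by some prime, hence finite. So the image of $f$ in the connected special fiber of the target is a closed subgroup of finite index, and is thus the whole fiber. Hence $f$ is surjective, and it is quasi-finite by comparison of dimensions. As $f$ is separated and birational with normal target, it is an isomorphism by Zariski's main theorem.

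\emph{Step 3: $\Sigma \to H_{\alpha}(K_{\alpha})$ induces $\Phi(H) \isomto \Phi(H_{\alpha})$.}
The finitely generated group $\Sigma \cap \cG_{0}(R)$ maps into $E_{\alpha}$. By Steps 1 and 2, we obtain surjections $\Phi(H) \to \Phi(H_{\alpha})$ with the stated property. The two groups have the same rank by Prop.\ \ref{prop: Phi} \eqref{it: rank}, so the kernels lie in the finite torsion subgroup of $\Phi(H)$. If almost all kernels were non-zero, almost all would contain one and the same non-zero class, say that of $h \in \Sigma$. Then $h \in \cG_{0}(\bR)$, so the image of $h$ in $H(K')$ would lie in $\cG_{0}(R')$. This contradicts Prop.\ \ref{prop: Phi} \eqref{it: index one}.
\end{proof}

Testing on generators shows that these isomorphisms commute with any given homomorphism of admissible groups, for almost all $\alpha$. Together with Prop.\ \ref{prop: criterion}, the next proposition proves Thm.\ \ref{main: duality} \eqref{it: perfect}.

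\begin{Prop} \label{prop: perfect}
If $k$ is algebraically closed, then $\theta_{M}$ is surjective for every $1$-motive $M$ over $K$.
\end{Prop}

\begin{proof}
Choose resolutions $[Y_{1} \to G_{1}]$ of $M$ and $[Y'_{1} \to G'_{1}]$ of $M^{\vee}$, and a finite set $\Xi \subset G'_{1}(K)$ generating $\Phi(G'_{1})$. Each $x \in \Xi$ gives a class in $H^{0}(K, M^{\vee})$ and so an extension $M_{x}$. Dual $1$-motives, resolutions and the correspondence \eqref{eq: extension} commute with base change. Hence $(M_{x})_{\alpha}$ is the extension of $M_{\alpha}$ given by $x_{\alpha}$.

Apply Prop.\ \ref{prop: specialization} to $\Gm$, $Y_{1}$, $G_{1}$, $G'_{1}$ and the groups $G_{x,1}$ for $x \in \Xi$. We find an $\alpha$ such that the $x_{\alpha}$ generate $\Phi(G'_{1,\alpha})$, together with an isomorphism $\cP(M) \cong \cP(M_{\alpha})$ under which $\theta_{M}(x)$ corresponds to $\theta_{M_{\alpha}}(x_{\alpha})$ for all $x \in \Xi$. The $1$-motive $M_{\alpha}$ is defined over $F_{\alpha}$. By Prop.\ \ref{prop: local field} and Prop.\ \ref{prop: criterion} \eqref{it: stalk}, the classes $\theta_{M_{\alpha}}(x_{\alpha})$ generate $\Ext^{1}(\cP(M_{\alpha}), \Z)$. So the classes $\theta_{M}(x)$ generate $\Ext^{1}(\cP(M), \Z)$.
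\end{proof}

\section{Semistable case and prime-to-$p$ part} \label{sec: imperfect}

We remain in Situation \ref{sit: local}, now with $k$ possibly imperfect. By Prop.\ \ref{prop: perfect}, we may assume that $k$ has characteristic $p > 0$.

Let $K'$ now denote a separable algebraic extension of $K$ that is maximal among those with the same value group as $K$. Its integer ring $R'$ is a strictly henselian discrete valuation ring with uniformizer $\pi$. Its residue field is algebraically closed: if the residue class of $a \in R'$ were not a $p$-th power, we could enlarge $K'$ by a root of $t^{p} - \pi t - a$. Hence $\theta_{M_{K'}}$ is surjective by Prop.\ \ref{prop: perfect}. The degree of a finite subextension of $K'/K$ equals its residue degree and is a power of $p$.

For $K \subset L \subset K'$, write $r_{L} \colon \cP(M) \to \cP(M_{L})$ for the natural morphism. Since $\Phi(\Gm) = \Z$ does not change with $L$, diagram \eqref{eq: theta} gives
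\begin{equation} \label{eq: restriction}
	\theta_{M}(x) = \theta_{M_{L}}(x_{L}) \circ r_{L}
	\qquad \text{for } x \in H^{0}(K, M^{\vee}).
\end{equation}
By Prop.\ \ref{prop: criterion}, the next two propositions prove parts \eqref{it: ss} and \eqref{it: prime} of Thm.\ \ref{main: duality}, and so complete its proof.

\begin{Prop}
If $M$ is semistable, then $\theta_{M}$ is surjective.
\end{Prop}

\begin{proof}
We claim that $\Phi(A) \isomto \Phi(A_{K'})$. By Prop.\ \ref{prop: Phi} \eqref{it: index one}, we may check this after completing $R$ and $R'$. Raynaud's uniformization then writes $A$ as a rigid analytic quotient $E_{K}/\Pi$, where $E$ is an extension of an abelian $R$-scheme by a split torus and $\Pi \subset E(K)$ is a lattice. It is compatible with extension of the base field and gives $\Phi(A) = \Phi(E_{K})/\Pi$ (\cite[\S 1, Thm.\ 2.3 and \S 5]{BX96}). By Prop.\ \ref{prop: Phi} \eqref{it: exact}, $\Phi(E_{K})$ is the cocharacter group of the split torus. It is unchanged over $K'$, and the claim follows.

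The torus $T$ is split, so Prop.\ \ref{prop: Phi} \eqref{it: exact} now gives $\Phi(G) \isomto \Phi(G_{K'})$. The lattice $Y$ is constant, so $M$ is its own resolution. Thus $r_{K'}$ is an isomorphism, and the same holds for $M^{\vee}$. By \eqref{eq: restriction} and Prop.\ \ref{prop: criterion} \eqref{it: stalk}, the surjectivity of $\theta_{M_{K'}}$ implies that of $\theta_{M}$.
\end{proof}

\begin{Prop}
For every $M$, the map $\theta_{M}$ is surjective after inverting $p$.
\end{Prop}

\begin{proof}
For $H$ admissible over $K$, define $\rho \colon H(K') \to \Phi(H)[1/p]$ by
\[
	\rho(h) = [L : K]^{-1} N_{L/K}(h),
\]
where $L$ is any finite subextension with $h \in H(L)$. This homomorphism kills $H(K')_{0}$, because no non-zero element of $\Phi(H)[1/p]$ is divisible by all integers prime to $p$. So it induces a retraction $\rho \colon \cP(M_{K'})[1/p] \to \cP(M)[1/p]$ of $r_{K'}$.

Let $e \in \Ext^{1}(\cP(M), \Z)[1/p]$. After multiplying $e$ by a power of $p$, we can write $e \circ \rho = \theta_{M_{K'}}(y_{K'})$, with $y \in H^{0}(L, M^{\vee})$ for some finite subextension $L$. Applying \eqref{eq: restriction} to $K'/L$, we get
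\[
	e = e \circ \rho \circ r_{K'} = \theta_{M_{L}}(y) \circ r_{L}.
\]
Define $x \in H^{0}(K, M^{\vee}) = \Hom(M, \Gm[1])$ as the composite
\[
	M \to \Res_{L/K} M_{L} \xrightarrow{\;y\;} \Res_{L/K} \Gm[1] \xrightarrow{N_{L/K}} \Gm[1].
\]
We claim that $\theta_{M}(x) = [L : K] \, \theta_{M_{L}}(y) \circ r_{L}$. By \eqref{eq: theta} and the formula $v \circ N_{L/K} = [L : K] \, v_{L}$, both sides pull back to the morphism
\[
	M_{1}(K) \to M_{1}(L) \xrightarrow{\;y\;} L^{\times}[1] \xrightarrow{N_{L/K}} K^{\times}[1] \xrightarrow{\;v\;} \Z[1].
\]
The pullback $\Ext^{1}(\cP(M), \Z) \to \Ext^{1}(M_{1}(K), \Z)$ is injective by \eqref{eq: points}, since $\Hom(G(K)_{0}, \Z) = 0$. This proves the claim. Thus $[L : K] \, e = \theta_{M}(x)$, and $[L : K]$ is a power of $p$.
\end{proof}

\end{document}
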